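\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,booktabs,fullpage}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Q}{\mathbf Q}
\newcommand{\Z}{\mathbf Z}
\newcommand{\C}{\mathbf C}
\newcommand{\F}{\mathbf F}
\newcommand{\PP}{\mathbf P}
\newcommand{\OO}{\mathcal O}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\gon}{gon}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\renewcommand{\theenumi}{\roman{enumi}}

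\title{Lifting Isolated Points on $X_1(N)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a criterion for the preimage of an isolated point of $X_1(N)$ to be an isolated point of $X_1(N\ell)$. This is a partial converse to the level-lowering theorem of Bourdon, Ejder, Liu, Odumodu, and Viray. It follows that every non-CM sporadic point is the base of an infinite tower of isolated points. For each of the four known non-CM isolated $j$-invariants in $\Q$, we find an explicit infinite set of levels at which it is isolated. The main tool is a vanishing theorem for line bundles of weight less than $1/2$, proved by reduction modulo $\ell$.
\end{abstract}

\maketitle

\section{Introduction}

A non-cuspidal closed point on the modular curve $X_1(N)$ records an elliptic curve over a number field together with a point of order $N$. Infinite families of points of a fixed degree come from two sources: maps to $\PP^1$, and abelian subvarieties of the Jacobian with positive rank. A point accounted for by neither is called \textbf{isolated}. A point $x$ is \textbf{sporadic} if the curve has just finitely many points of degree at most $\deg(x)$, and this implies that $x$ is isolated \cite[Theorem 4.2]{BELOV}.

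Work on classifying isolated points proceeds by lowering the level. Let $f\colon X_1(Nk)\to X_1(N)$ be the natural map. If $y$ is isolated and $\deg(y)=\deg(f)\deg(f(y))$, then $f(y)$ is isolated \cite[Theorem 4.3]{BELOV}. Bourdon, Hashimoto, Keller, Klagsbrun, Lowry-Duda, Morrison, Najman, and Shukla \cite{BHK} built an algorithm on this principle. They conjectured that the non-CM rational $j$-invariants of isolated points are exactly the following:
\begin{itemize}
\item $j=-140625/8$, with two points of degree $3$ on $X_1(21)$, due to Najman \cite{Najman};
\item $j=-9317$, with three points of degree $6$ on $X_1(37)$, found by van Hoeij \cite{vH};
\item $j=-162677523113838677$, with one point of degree $18$ on $X_1(37)$, shown to be isolated in \cite{BHK} and its appendix by Derickx and van Hoeij;
\item $j=351/4$, with two points of degree $9$ on $X_1(28)$; that this $j$-invariant is isolated is due to Bourdon, Gill, Rouse, and Watson \cite{BGRW}.
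\end{itemize}
Terao \cite{Terao2} has since deduced this conjecture from a conjecture of Zywina.

A list of $j$-invariants does not determine the isolated \emph{points}, because level lowering gives no information in the upward direction. This leads to the following problem, which Terao \cite[Remark 7.8]{Terao} also raises for $X_0(N)$.

\begin{question}
If $x\in X_1(N)$ is isolated, for which $k$ is its preimage in $X_1(Nk)$ isolated? Are there infinitely many such $k$?
\end{question}

Write $\mu(N)$ for the degree of $j\colon X_1(N)\to\PP^1$. Every CM $j$-invariant is sporadic at infinitely many levels \cite[Theorem 7.1]{BELOV}. For non-CM points, the closest earlier result is \cite[Lemma 6.2]{BELOV}. It combines bounds of Abramovich \cite{Abr} and Frey \cite{Frey} to show that all lifts of $x$ are sporadic when $\deg(x)/\mu(N)<7/1600\approx1/229$. For the points listed above, this ratio is $1/64$, $1/114$, $1/38$, and $1/32$, so none of them is covered. Our results reach all ratios below $1/24$.

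For a prime $\ell\geq5$, let $q$ be the least prime factor of $(\ell-1)/2$, and put
\[
\kappa(\ell)=\Big(1-\frac1\ell\Big)\Big(1-\frac1q\Big).
\]
Set $\kappa(2)=1/2$ and $\kappa(3)=2/3$.

\begin{theorem}\label{thm:lift}
Let $N\geq5$, let $\ell\nmid N$ be prime, and let $x\in X_1(N)$ be a non-cuspidal closed point with
\[
\deg(x)<\kappa(\ell)\cdot\frac{\mu(N)}{24}.
\]
Suppose that the preimage of $x$ in $X_1(N\ell)$ is a single closed point $y$, and that $\Q(y)/\Q(x)$ has no quadratic subextension. Then $y$ is isolated if and only if $x$ is isolated.
\end{theorem}

The assumptions on $y$ hold whenever the mod $\ell$ Galois image of the elliptic curve over $\Q(x)$ contains $\SL_2(\F_\ell)$. Applying the theorem repeatedly gives the following.

\begin{theorem}\label{thm:tower}
Let $x\in X_1(N)$ be a non-cuspidal, non-CM point which is either sporadic, or isolated of degree less than $\mu(N)/24$. There is a set $\mathcal S$ of primes of positive density such that, for every product $k$ of distinct primes of $\mathcal S$, the preimage of $x$ in $X_1(Nk)$ is a single isolated point. If $\deg(x)<\mu(N)/48$, then $\mathcal S$ can be taken to contain all sufficiently large primes.
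\end{theorem}

There is no restriction here on the degree of $j(x)$. For rational $j$-invariants we can make the levels explicit.

\begin{theorem}\label{thm:four}
Let $(j,N,d)$ be a row of Table~\ref{table}, and let $x\in X_1(N)$ be an isolated point of degree $d$ with $j(x)=j$. Let $k$ be a squarefree integer prime to $N$ which satisfies the condition in the last column. Then the preimage of $x$ in $X_1(Nk)$ is a single isolated point.
\end{theorem}

\begin{table}[h]
\begin{tabular}{lcccl}\toprule
$j$ & $N$ & $d$ & $12d/\mu(N)$ & condition on $k$\\\midrule
$-140625/8$ & $21$ & $3$ & $3/16$ & none\\
$-9317$ & $37$ & $6$ & $2/19$ & none\\
$-162677523113838677$ & $37$ & $18$ & $6/19$ & $k$ is odd\\
$351/4$ & $28$ & $9$ & $3/8$ & every prime $\ell\mid k$ has $\ell\equiv11\ (12)$, $\ell>11$\\\bottomrule
\end{tabular}
\caption{Levels $Nk$ at which the four $j$-invariants remain isolated}\label{table}
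\end{table}

\begin{remark}
Theorem~\ref{thm:four} becomes false if ``isolated'' is replaced by ``sporadic.'' The points in the first row are sporadic, and their lifts have degree $\mu(21k)/64$. The Atkin--Lehner quotient of $X_0(131)$ is an elliptic curve of rank one. If $131\mid k$, then $X_1(21k)$ covers it with degree $\mu(21k)/66$. So the lifts are isolated although the curve has infinitely many points of smaller degree.
\end{remark}

\subsection{Key Components of the Proof}
We define the \textbf{weight} of a divisor or line bundle $L$ on $X_1(N)$ to be $w(L)=12\deg(L)/\mu(N)$. Modular forms of weight $m$ are then sections of a bundle of weight $m$, and weight is preserved by pullback along the natural maps. For $\ell\nmid N$, the group $\Delta=\F_\ell^\times$ acts on $X_1(N\ell)$ over $X_1(N)$ by diamond operators.

\begin{theorem}\label{thm:vanish}
Let $N\geq5$, let $\ell\nmid N$ be prime, and let $\pi\colon X_1(N\ell)\to X_1(N)$ be the natural map. Let $L$ be a line bundle of weight $w$ on $X_1(N)$, defined over $\Q$, and put $V=H^0(X_1(N\ell),\pi^*L)$.
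\begin{enumerate}
\item If $w<1-1/\ell$, then $V^\Delta=\pi^*H^0(X_1(N),L)$.
\item If $r>1$ and $w<(1-1/\ell)(1-1/r)$, then no character of $\Delta$ of order $r$ occurs in $V\otimes\C$.
\end{enumerate}
\end{theorem}

The proof takes place on the model of Deligne and Rapoport \cite{DR}, where the classification of Tate and Oort \cite{TO} attaches a line bundle to each character. Playing two components of a special fiber against each other is familiar from limit linear series \cite{EH}. Trading a character at $\ell$ for a change of weight goes back to Serre; see \cite{Gross}. We use the $\Q$-structure on $V$ to replace a character by the Galois conjugate for which this trade is most favorable.

Theorem~\ref{thm:vanish} controls maps to $\PP^1$. For a family of divisors $D_b$ parametrized by an abelian variety, we follow Abramovich and Harris \cite{AH} and consider $D_b+D_{-b}$. Its second derivative is a section of twice the weight. We can read off the character of this section, and then Theorem~\ref{thm:vanish} applies again. Tangent spaces and diamond operators are also used, in a different way, in the appendix to \cite{BHK}.

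\subsection{Connection to Open Problems}
These results fall short of a classification of isolated points. They do not prove the conjecture of \cite{BHK}, and they make no progress on Serre's uniformity problem. They also do not determine which lifts are sporadic, a problem left open in \cite[\S1]{BHK}. Finally, the method requires $k$ to be squarefree and prime to $N$.

\subsection{Outline}
Section~\ref{sec:background} collects the results we quote. Theorem~\ref{thm:vanish} is proved in Section~\ref{sec:vanish}, and families parametrized by abelian varieties are treated in Section~\ref{sec:av}. Section~\ref{sec:lift} contains the proofs of Theorems~\ref{thm:lift} and~\ref{thm:tower}, and Section~\ref{sec:four} that of Theorem~\ref{thm:four}.

\section{Background}\label{sec:background}

\subsection{Isolated Points on Curves}
Let $Y/\Q$ be a smooth projective geometrically integral curve with a rational point. We regard closed points as effective divisors and write $h^0(D)=\dim H^0(Y,\OO(D))$. Let $\Phi\colon Y^{(d)}\to\Pic^d(Y)$ be the Abel map and $W_d(Y)$ its image.

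A closed point $y$ of degree $d$ is \textbf{$\PP^1$-isolated} if $h^0(y)=1$. It is \textbf{AV-isolated} if no abelian subvariety $B\subseteq\Jac(Y)$, defined over $\Q$ and of positive rank, satisfies $[y]+B\subseteq W_d(Y)$. It is \textbf{isolated} if both conditions hold \cite[\S4]{BELOV}. It suffices to consider $B$ which are simple over $\Q$. For such $B$, positive rank implies that $B(\Q)$ is Zariski dense.

\subsection{Modular Curves}
Let $N\geq5$ and $\ell\nmid N$. We view $X_1(N\ell)$ as the moduli space of triples $(E,P,Q)$, with $P$ of order $N$ and $Q$ of order $\ell$. The map $\pi$ forgets $Q$, and $\Delta$ acts by scaling $Q$. A non-cuspidal closed point $x\in X_1(N)$ determines an elliptic curve $E_x$ over $\Q(x)$, and the fiber $\pi^{-1}(x)$ is the \'etale scheme $E_x[\ell]\smallsetminus\{0\}$.

\begin{lemma}\label{lem:SL2}
If the mod $\ell$ Galois image $G$ of $E_x/\Q(x)$ contains $\SL_2(\F_\ell)$, then $\pi^{-1}(x)$ is a single closed point $y$, and $\Q(y)/\Q(x)$ has no quadratic subextension.
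\end{lemma}

\begin{proof}
The first claim holds because $\SL_2(\F_\ell)$ is transitive on nonzero vectors. For $\ell=2$ the extension is cubic. For odd $\ell$, a quadratic subextension gives a subgroup of index $2$ in $G$ which is not transitive. But any subgroup of index $2$ contains all elements of order $\ell$, and so contains $\SL_2(\F_\ell)$.
\end{proof}

\begin{lemma}\label{lem:diamond}
Every abelian subvariety of $J_1(M)$ defined over $\Q$ is stable under the diamond operators.
\end{lemma}

\begin{proof}
Up to isogeny, $J_1(M)$ is a product of powers of the pairwise non-isogenous abelian varieties $A_f$ attached to Galois orbits of newforms. The algebra $\End_\Q(A_f)\otimes\Q$ is the coefficient field of $f$ \cite[Corollary 4.2]{Ribet}. A diamond operator acts on each power of $A_f$ by a scalar in this field. It is therefore central in $\End_\Q(J_1(M))\otimes\Q$. Every abelian subvariety over $\Q$ is the image of an endomorphism over $\Q$, so it is stable.
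\end{proof}

\subsection{Reduction Modulo $\ell$}\label{sec:model}
Let $\mathcal C$ be the smooth model of $X_1(N)$ over $\Z_\ell$. Let $\mathcal Z$ be the model over $\Z_\ell$ of the curve $Z=X_1(N\ell)/\Delta$ of level $\Gamma_1(N)\cap\Gamma_0(\ell)$. We use the following facts from \cite[Chapters V and VI]{DR}; see also \cite{Conrad}.
\begin{itemize}
\item The scheme $\mathcal Z$ is regular, and $p\colon\mathcal Z\to\mathcal C$ is finite and flat of degree $\ell+1$.
\item There is a universal finite flat group scheme $H$ of order $\ell$ on $\mathcal Z$. On the generic fiber, $X_1(N\ell)$ is the complement of the zero section of $H$.
\item The special fiber of $\mathcal Z$ is reduced, with two smooth components $Z_m$ and $Z_e$. They cross transversally at the supersingular points. By the mass formula, the number of geometric crossing points is
\[
s=(\ell-1)\delta,\qquad\text{where }\delta=\mu(N)/12.
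\]
\item The group $H$ is generically multiplicative on $Z_m$ and generically \'etale on $Z_e$. The map from $Z_m$ to $\mathcal C_{\F_\ell}$ is an isomorphism, and the map from $Z_e$ is purely inseparable of degree $\ell$.
\end{itemize}

Let $\tau\colon\Delta\to\Z_\ell^\times$ be the Teichm\"uller character. By \cite[\S2]{TO}, there is a line bundle $\mathcal I$ on $\mathcal Z$ such that the augmentation ideal of $H$ is $\bigoplus_{i=1}^{\ell-1}\mathcal I^{i}$, with $\Delta$ acting on $\mathcal I^i$ through $\tau^i$. Moreover, there are sections $a$ of $\mathcal I^{1-\ell}$ and $b$ of $\mathcal I^{\ell-1}$ whose product is $\ell$ times a unit. The group $H$ is \'etale exactly where $a$ is invertible, and multiplicative exactly where $b$ is invertible.

\begin{lemma}\label{lem:degrees}
The bundle $\mathcal I$ has degree $\delta$ on $Z_m$ and degree $-\delta$ on $Z_e$.
\end{lemma}

\begin{proof}
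We have $\operatorname{div}(a)+\operatorname{div}(b)=Z_m+Z_e$. Since $a$ is generically invertible on $Z_e$ and $b$ is generically invertible on $Z_m$, we get $\operatorname{div}(b)=Z_e$. Hence $\mathcal I^{\ell-1}\cong\OO(Z_e)$. Now use $Z_e\cdot Z_m=s$ and $Z_e\cdot Z_e=-s$.
\end{proof}

\section{Line Bundles of Small Weight Acquire No New Sections}\label{sec:vanish}

\begin{proof}[Proof of Theorem~\ref{thm:vanish}]
Extend $L$ to a line bundle $\mathcal L$ on the regular scheme $\mathcal C$. Since $\deg L=w\delta$, the bundle $p^*\mathcal L$ has degree $w\delta$ on $Z_m$ and degree $\ell w\delta$ on $Z_e$.

(i) The space $V^\Delta=H^0(Z,p^*L)$ is the direct sum of $H^0(X_1(N),L)$ and the kernel of the trace along $p$. Suppose this kernel is nonzero. After scaling, it contains a section $f$ of $p^*\mathcal L$ on $\mathcal Z$ whose reduction $\bar f$ modulo $\ell$ is nonzero.

As $p$ is finite and flat, the trace commutes with reduction. The trace of a nontrivial purely inseparable field extension is zero, so the trace of $\bar f$ is $\bar f|_{Z_m}$. Thus $\bar f$ vanishes on $Z_m$. It follows that $\bar f|_{Z_e}$ vanishes at the $s$ crossing points. Our hypothesis says that $\ell w\delta<s$, so $\bar f|_{Z_e}=0$. The special fiber is reduced, so $\bar f=0$, a contradiction.

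(ii) We may assume $r\mid\ell-1$. Since $V$ is a representation of the cyclic group $\Delta$ over $\Q$, all characters of order $r$ occur in it with the same multiplicity. It is therefore enough to treat $\tau^i$, where
\[
i=(\ell-1)(1-1/r).
\]
On the generic fiber, the augmentation ideal of $H$ is identified with the sheaf of functions on $H\smallsetminus\{0\}$. So the $\tau^i$-eigenspace of $V\otimes\Q_\ell$ is $H^0(Z_{\Q_\ell},\mathcal M)$, where $\mathcal M=p^*\mathcal L\otimes\mathcal I^i$. By semicontinuity, it suffices to show that $\mathcal M$ has no nonzero section on the special fiber.

Let $\bar f$ be a section there. By Lemma~\ref{lem:degrees}, the degree of $\mathcal M$ on $Z_e$ is $(\ell w-i)\delta$, which is negative by hypothesis. Hence $\bar f|_{Z_e}=0$, and $\bar f|_{Z_m}$ vanishes at the $s$ crossing points. Since $w<1$ and $i\leq\ell-2$, we have
\[
\deg\mathcal M|_{Z_m}=(w+i)\delta<(\ell-1)\delta=s.
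\]
Thus $\bar f|_{Z_m}=0$ as well, and $\bar f=0$.
\end{proof}

\begin{corollary}\label{cor:nonew}
If $2w<1-1/\ell$, then $H^0(X_1(N\ell),\pi^*L)=\pi^*H^0(X_1(N),L)$.
\end{corollary}

\begin{proof}
Part (i) applies, and part (ii) applies for every $r\geq2$.
\end{proof}

\begin{example}
The limiting weight $1/2$ in Corollary~\ref{cor:nonew} cannot be increased. The theta series $\theta(z)=\sum_n e^{2\pi i n^2z}$ has a divisor $D$ of degree $4$ and weight $1/2$ on $X_1(16)$. For any odd prime $\ell$, the function $\theta(\ell z)/\theta(z)$ lies in $H^0(X_1(16\ell),\pi^*\OO(D))\otimes\C$. It transforms under $\Delta$ by the quadratic character; see \cite{SS}.
\end{example}

\section{Divisors Parametrized by Abelian Varieties}\label{sec:av}

Let $D$ be a reduced effective divisor of degree $d$ on a curve $Y/\Q$, with $h^0(D)=1$. The tangent space of $Y^{(d)}$ at $D$ is
\[
T_D=H^0(\OO(D)|_D).
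\]
It is a direct sum, over the closed points $y$ of $D$, of one-dimensional $\Q(y)$-vector spaces. The derivative of $\Phi$ at $D$ is the connecting map $T_D\to H^1(Y,\OO)=\Lie\Jac(Y)$. This map is injective because $h^0(D)=1$, and we treat it as an inclusion. It commutes with pullback along finite maps, and in particular with automorphisms of $Y$ preserving $D$.

Choose a local coordinate $z$ at each complex point $y_i$ of $D$. An element $v\in T_D\otimes\C$ is then a collection of polar parts $v_i/z$. The product of two such elements is $vv'=(v_iv_i'/z^2)_i$, a section of $\OO(2D)|_D$. The restriction of a global section of $\OO(2D)$ to $D$ is given by its terms of order $z^{-2}$.

\begin{proposition}\label{prop:second}
Let $B\subseteq\Jac(Y)$ be an abelian subvariety with $[D]+B\subseteq W_d(Y)$. Then $\Lie B\subseteq T_D$. For all $v,v'\in\Lie B\otimes\C$, the product $vv'$ is the restriction to $D$ of an element of $H^0(Y_\C,\OO(2D))$.
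\end{proposition}

\begin{proof}
Over the open subset of $\Pic^d(Y)$ where $h^0\leq1$, the map $\Phi$ is proper and is injective on geometric points and tangent spaces. So it is a closed immersion there. Hence a neighborhood of $[D]$ in $[D]+B$ lifts to $Y^{(d)}$, which gives the first claim.

For the second claim, we may assume $v=v'$ by polarization. For small $t\in\C$, let $D_t$ be the effective divisor in the class $[D]+\exp(tv)$. Its point near $y_i$ has coordinate $z_i(t)=\pm v_it+c_it^2+O(t^3)$ for some $c_i\in\C$. The divisors $D_t+D_{-t}$ form a holomorphic family in the linear system $|2D|$. Let $f_t\in H^0(Y_\C,\OO(2D))$ be the function with divisor $D_t+D_{-t}-2D$ which takes the value $1$ at a fixed point outside $D$. Then $f_t$ is holomorphic and even in $t$, and $f_0=1$. Near $y_i$ we can write
\[
f_t=\frac{(z-z_i(t))(z-z_i(-t))}{z^2}\,u_i(z,t)
=\Big(1-\Big(\frac{v_i^2}{z^2}+\frac{2c_i}{z}\Big)t^2+O(t^4)\Big)u_i(z,t),
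\]
where $u_i$ is holomorphic, even in $t$, and equal to $1$ at $t=0$. The coefficient of $t^2$ in $-f_t$ is therefore a global section of $\OO(2D)$ whose restriction to $D$ is $v^2$.
\end{proof}

\begin{remark}\label{rem:equiv}
Suppose a finite abelian group acts on $Y$ preserving $D$, and that $v,v'$ are eigenvectors with characters $\chi,\chi'$. By projecting, we may take the section in Proposition~\ref{prop:second} to be an eigenvector with character $\chi\chi'$.
\end{remark}

\section{Lifting Isolated Points}\label{sec:lift}

\subsection{Proof of Theorem~\ref{thm:lift}}
If $y$ is isolated, then so is $x$, by \cite[Theorem 4.3]{BELOV}. Conversely, suppose $x$ is isolated. Write $C=X_1(N)$, $Y=X_1(N\ell)$, and $w=w(x)$. We have $y=\pi^*x$, and the degree hypothesis reads
\[
2w<\kappa(\ell)\leq1-1/\ell.
\]
Corollary~\ref{cor:nonew} gives $h^0(y)=h^0(x)=1$, so $y$ is $\PP^1$-isolated.

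Suppose that $[y]+B\subseteq W_{\deg(y)}(Y)$, where $B$ is simple over $\Q$ and has positive rank. By Proposition~\ref{prop:second} and Lemma~\ref{lem:diamond}, $\Lie B$ is a $\Delta$-stable subspace of $T_y$.

Let $v\in\Lie B\otimes\C$ be a nonzero eigenvector, with character $\chi$. Since $y$ is reduced, $v^2\neq0$. By Remark~\ref{rem:equiv}, the character $\chi^2$ occurs in $H^0(Y,\pi^*\OO(2x))\otimes\C$. If $\chi^2\neq1$, then $\ell\geq5$ and the order $r$ of $\chi^2$ divides $(\ell-1)/2$. Hence $r\geq q$, and
\[
w(2x)=2w<\kappa(\ell)\leq(1-1/\ell)(1-1/r).
\]
This contradicts Theorem~\ref{thm:vanish}\,(ii). So every character occurring in $\Lie B$ has order at most $2$, and $\Lie B$ has a basis of eigenvectors defined over $\Q$.

Let $v$ be one of them. Choose a nonzero $v_0\in T_x$ and write $v=\alpha\,\pi^*v_0$ with $\alpha\in\Q(y)$. Then $v^2$ is the restriction of a $\Delta$-invariant section of $\pi^*\OO(2x)$. The restriction map is defined over $\Q$, so we may choose this section over $\Q$. By Theorem~\ref{thm:vanish}\,(i), it is pulled back from $C$. Therefore $\alpha^2\in\Q(x)$. As there is no quadratic subextension, $\alpha\in\Q(x)$.

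We have shown that $\Lie B\subseteq\pi^*T_x\subseteq\pi^*\Lie\Jac(C)$. In characteristic zero, this implies $B\subseteq\pi^*\Jac(C)$. The map $\pi^*$ has finite kernel, so $B=\pi^*B_0$ for a simple abelian subvariety $B_0\subseteq\Jac(C)$ of positive rank.

Let $\beta\in B_0(\Q)$. Since $C$ has a rational cusp, $[x]+\beta$ is represented by a line bundle $L$ over $\Q$. It has weight $w$, and $\pi^*L$ has a nonzero section by our assumption on $B$. By Corollary~\ref{cor:nonew}, $L$ has a nonzero section too. Thus $[x]+B_0(\Q)\subseteq W_{\deg(x)}(C)$. Taking Zariski closures gives $[x]+B_0\subseteq W_{\deg(x)}(C)$. This contradicts the assumption that $x$ is AV-isolated. \qed

\subsection{Proof of Theorem~\ref{thm:tower}}
We first check that sporadic points lie in the required range.

\begin{lemma}\label{lem:sporadic}
A sporadic point on $X_1(N)$ has degree less than $\mu(N)/24$.
\end{lemma}

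\begin{proof}
A sporadic point has degree less than the $\Q$-gonality, and there is none if $N\leq6$. So it suffices to prove that $\gon_\Q X_1(N)\leq\mu(N)/24$ for $N\geq7$. This inequality passes from $N$ to its multiples. Every $N\geq7$ is divisible by one of $7,8,9,10,12,15,25$, or by a prime which is at least $11$.

For $N=7,8,9,10,12$, the curve is $\PP^1$ and $\mu(N)\geq24$. In the other cases we use the theorem of van Hoeij and Smith \cite{vHS} that $\gon_\Q X_1(N)\leq11N^2/840+1/2$ for $N>8$. This is enough, since $\mu(15)=96$, $\mu(25)=300$, and $\mu(N)=(N^2-1)/2$ for $N$ prime.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tower}]
By Lemma~\ref{lem:sporadic}, in both cases $x$ is isolated with $w=w(x)<1/2$. In particular $X_1(N)$ has positive genus, so $N\geq5$. By Serre's open image theorem \cite{Serre}, there is a multiple $m$ of $N$ such that the adelic Galois image of $E_x$ contains $\prod_{\ell\nmid m}\GL_2(\Z_\ell)$. Put
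\[
\mathcal S=\{\ell\text{ prime}:\ell\nmid m,\ \kappa(\ell)>2w\}.
\]
Let $k$ be a product of distinct primes of $\mathcal S$, and let $\ell\in\mathcal S$ be prime to $k$. The mod $\ell$ image of $E_x$ is still $\GL_2(\F_\ell)$ over $\Q(x)(E_x[k])$. So Lemma~\ref{lem:SL2} and Theorem~\ref{thm:lift} carry the conclusion from level $Nk$ to level $Nk\ell$, and the claim about preimages follows by induction.

Choose an integer $n\geq4$ with $1-1/n>2w$. If $\ell\equiv-1\pmod{n!}$, then $(\ell-1)/2$ has no prime factor up to $n$. All large primes in this progression therefore lie in $\mathcal S$, and they form a set of positive density. Finally, $\kappa(\ell)\geq(1-1/\ell)/2$ for every $\ell$. So if $w<1/4$, then $\mathcal S$ contains all large primes.
\end{proof}

\section{Rational $j$-invariants}\label{sec:four}

\subsection{Irreducibility of the Preimages}
The only computer calculations we use are those of \cite{BHK}.

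\begin{lemma}\label{lem:irred}
Let $x$ be a point as in a row of Table~\ref{table}, and let $D$ be its pullback to $X_1(Nk)$. If $h^0(D)=1$, then $D$ is a single closed point.
\end{lemma}

\begin{proof}
Let $y$ be a closed point of $D$. Then $h^0(y)=1$. By \cite[\S5]{BHK}, $y$ is the full pullback of a primitive point $x'$, and so $h^0(x')=1$. The algorithm of \cite{BHK} discards a primitive point only if it is $\PP^1$-parametrized \cite[\S\S7--8]{BHK}. For our four $j$-invariants, the primitive points that remain have the level and degree shown in Table~\ref{table}, by \cite[Table 1]{BHK}. Hence $w(y)=w(x')=w(x)=w(D)$, which forces $y=D$.
\end{proof}

\subsection{The points on $X_1(21)$ and $X_1(28)$}
We argue by induction on the number of prime factors of $k$. Suppose the preimage $x_k$ of $x$ in $X_1(Nk)$ is a single isolated point, and let $\ell\nmid Nk$ be a prime permitted by the table.

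We first check that $2w<\kappa(\ell)$.
\begin{itemize}
\item For $N=21$ we have $2w=3/8$. Either $\ell=2$ and $\kappa(\ell)=1/2$, or $\ell\geq5$ and $\kappa(\ell)\geq2/5$.
\item For $N=28$ we have $2w=3/4$. Here $\ell\geq23$ and $q\geq5$, so $\kappa(\ell)\geq88/115>3/4$.
\end{itemize}
By Corollary~\ref{cor:nonew} and Lemma~\ref{lem:irred}, the preimage of $x_k$ in $X_1(Nk\ell)$ is a single closed point $y$. To apply Theorem~\ref{thm:lift}, it remains to rule out a quadratic subextension of $\Q(y)/\Q(x_k)$. For $\ell=2$ the extension is cubic, so assume $\ell$ is odd.

Let $E/\Q$ have $j$-invariant $j(x)$. The $2$-adic valuation of $j(x)$ is $-3$ when $N=21$ and $-2$ when $N=28$. In both cases it is negative and prime to $\ell$. By the theory of the Tate curve, the image in $\Aut E[\ell]$ of an inertia group at $2$ has order divisible by $\ell$. Its image in $\Aut E[Nk]$ has order divisible only by primes dividing $2Nk$. Hence some element of inertia fixes $E[Nk]$ pointwise and acts on $E[\ell]$ with order $\ell$.

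Now $\Q(x_k)$ embeds in $\Q(E[Nk])$, and $E_{x_k}$ is a quadratic twist of $E$ over $\Q(x_k)$. So the mod $\ell$ image of $E_{x_k}$ has order divisible by $\ell$. This image is transitive on nonzero vectors, because $y$ is a single point. It therefore contains $\SL_2(\F_\ell)$, by \cite[Proposition 15]{Serre}. Lemma~\ref{lem:SL2} and Theorem~\ref{thm:lift} complete the induction.

\subsection{The points on $X_1(37)$}
The two remaining $j$-invariants belong to the two non-cuspidal rational points of $X_0(37)$. For these we can exclude every abelian subvariety over $\Q$, whatever its rank.

\begin{proposition}\label{prop:37}
Let $P\in X_0(37)(\Q)$ be non-cuspidal. Let $k$ be odd, squarefree, and prime to $37$, and let $D_k$ be the pullback of $P$ to $X_1(37k)$. Then $h^0(D_k)=1$, and no nonzero abelian subvariety $B\subseteq J_1(37k)$ defined over $\Q$ satisfies $[D_k]+B\subseteq W_{\deg(D_k)}$.
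\end{proposition}

\begin{proof}
The divisor $D_k$ is reduced and has weight $6/19$. For $j=-162677523113838677$, the divisor $D_1$ is the point of degree $18$, and $h^0(D_1)=1$ by \cite[\S9]{BHK}. The Atkin--Lehner involution exchanges the two choices of $P$ and lifts to an automorphism of $X_1(37)_\C$. So $h^0(D_1)=1$ for $j=-9317$ too. For every odd prime $\ell$ we have $12/19<1-1/\ell$. Repeated use of Corollary~\ref{cor:nonew} gives $h^0(D_k)=1$.

Next, every section of $\OO(2D_k)$ fixed by all diamond operators is a constant function. Indeed, repeated use of Theorem~\ref{thm:vanish}\,(i) shows that such a section comes from $X_1(37)$. By invariance, it then comes from $H^0(X_0(37),\OO(2P))$. The genus $2$ curve $X_0(37)$ has the model $u^2=-t^6-9t^4-11t^2+37$ \cite[\S5]{MSD}. The sextic has no rational root, so $P$ is not a Weierstrass point and $h^0(2P)=1$.

We also claim that every closed point of $D_k$ has a real point. Let $E/\Q$ correspond to $P$, and let $Q$ generate its rational subgroup of order $37$. Complex conjugation sends $Q$ to $\varepsilon Q$ for a sign $\varepsilon$. Since $k$ is odd, there is a point $Q'$ of order $k$ on which it acts by the same sign. Then $(E,Q,Q')$ defines a real point of $X_1(37k)$ above $(E,Q)$. By Lemma~\ref{lem:irred}, each closed point of $D_k$ is the full preimage of a closed point of $D_1$, and the claim follows.

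Now suppose $[D_k]+B\subseteq W_{\deg(D_k)}$. By Lemma~\ref{lem:diamond}, $\Lie B\otimes\C$ is spanned by eigenvectors for the diamond operators. Let $v$ be one, and let $\bar v$ be its complex conjugate, which has the inverse character. By Proposition~\ref{prop:second} and Remark~\ref{rem:equiv}, $v\bar v$ is the restriction of an invariant section of $\OO(2D_k)$. That section is constant and has no polar part, so $v\bar v=0$.

At a real point $y_i$ of $D_k$, with a real local coordinate, this equation says $|v_i|^2=0$. Hence every element of $\Lie B$ vanishes at every real point of $D_k$. The component of such an element at a closed point $y$ lies in a one-dimensional $\Q(y)$-vector space, and it vanishes under a real embedding of $\Q(y)$. It is therefore zero. Thus $\Lie B=0$ and $B=0$.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{thm:four}]
Let $x\in X_1(37)$ be as in the second or third row, and let $k$ be odd. The pullback $x_k$ of $x$ satisfies $x_k\leq D_k$. So $h^0(x_k)=1$, and $x_k$ is a single closed point by Lemma~\ref{lem:irred}. If $[x_k]+B\subseteq W_{\deg(x_k)}$, then adding $D_k-x_k$ gives $[D_k]+B\subseteq W_{\deg(D_k)}$, so $B=0$. Therefore $x_k$ is isolated.

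It remains to pass from $k$ to $2k$ when $j=-9317$. Here $2w=4/19<\kappa(2)$. By Corollary~\ref{cor:nonew} and Lemma~\ref{lem:irred}, the preimage of $x_k$ in $X_1(74k)$ is a single point, of degree $3$ over $x_k$. It is isolated by Theorem~\ref{thm:lift}.
\end{proof}

\begin{remark}
Proposition~\ref{prop:37} also shows that every closed point of $X_0(37k)$ above $P$ is isolated, since a pencil or an abelian family through it would pull back to $X_1(37k)$. So these two $j$-invariants are isolated on infinitely many curves $X_0(n)$, a case of the question in \cite[Remark 7.8]{Terao}.
\end{remark}

\end{document}
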